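\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[A Tits alternative for entire functions]{A Tits alternative for semigroups of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semigroups of transcendental entire functions under composition. A Tits alternative is proved for functions of finite order and positive lower order, and for their analogues of higher iterated order. Nothing is assumed about singular values, fixed points or Fatou components.

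Let $S$ be generated by finitely many such functions. We show that $S$ is right amenable if and only if any two of its elements have a common left multiple, and that the group of fractions of $S$ is then solvable. We deduce that either $S$ contains a free subsemigroup of rank two, or $S$ is right amenable and its group of fractions is virtually nilpotent.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Tits alternative} \cite{Tits} states that a finitely generated linear group is either virtually solvable or contains a non-abelian free group. For semigroups, one asks instead what follows from the absence of a free subsemigroup of rank two. Rosenblatt \cite{Rosenblatt} showed that a finitely generated solvable group with no such subsemigroup is virtually nilpotent. Okni\'nski and Salwa \cite{OS} proved that a finitely generated semigroup of invertible matrices with no such subsemigroup generates a virtually nilpotent group.

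These questions have recently been studied for holomorphic maps under composition. Bell, Huang, Peng and Tucker \cite{BHPT} proved a Tits alternative for rational functions, and Beaumont \cite{Beaumont} gave a uniform version. Cabrera and Makienko \cite{CM} and Pakovich \cite{Pakovich} related the amenability of semigroups of rational functions to their dynamics. In the background is the Day--von Neumann problem, which asks whether a non-amenable semigroup in a given class must contain a free subsemigroup of rank two. This body of work relies on degrees, canonical heights and the measure of maximal entropy, none of which is available for transcendental functions. Cabrera, Dom\'inguez and Makienko \cite{CDM} took up the question of how much of the theory survives for transcendental entire functions. We know of no published Tits alternative in that setting, even for semigroups generated by exponential polynomials. The purpose of this paper is to prove one, and to solve the Day--von Neumann problem, for the following class of functions.

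Write $M(r,f)=\max_{|z|=r}|f(z)|$ and let $\exp_p$ be the $p$th iterate of the exponential function. We denote by $\E$ the set of entire functions $f$ for which there are an integer $p\ge1$ and constants $0<\alpha<\beta$ such that
\[ \exp_p(r^\alpha)\le M(r,f)\le \exp_p(r^\beta) \quad\mbox{for all large } r. \]
We call $p$ the \emph{height} of $f$ and denote it by $\hgt(f)$. The functions of height one are exactly those of finite order and positive lower order. They include the transcendental exponential polynomials, $1/\Gamma$, the Riemann $\xi$-function and the Airy function. The class $\E$ is closed under composition; see Lemma~\ref{lem:growth}.

We write $xy$ for $x\circ y$. A semigroup $S$ is \emph{right amenable} if $\ell^\infty(S)$ has a mean that is invariant under right translations. It is \emph{right reversible} if any two elements have a common left multiple; that is, $Sx\cap Sy\ne\emptyset$ for all $x,y\in S$. A right reversible subsemigroup of $\E$ has a \emph{group of fractions} $G(S)$, which is obtained by identifying $x$ with $y$ whenever $ux=uy$ for some $u\in S$, and then adjoining inverses. The details are recalled in Section~\ref{sect:prelim}.

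\begin{thm}\label{thm1}
Let $S$ be a semigroup generated by finitely many functions in $\E$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $S$ is right amenable;
\item[(b)] $S$ is right reversible.
\end{itemize}
Moreover, when these hold, the group $G(S)$ is solvable. Its derived length is at most $d+8$, where $d$ is the least height of an element of $S$.
\end{thm}

Two functions with no common left multiple in $S$ generate a free semigroup. Thus Theorem~\ref{thm1} identifies the only obstruction to right amenability. Combining it with the structure theory of solvable groups gives the Tits alternative.

\begin{thm}\label{thm2}
Let $S$ be a subsemigroup of $\E$ that contains no free subsemigroup of rank two. Then $S$ is right amenable. If $S$ is finitely generated, then $G(S)$ is virtually nilpotent.

In particular, a finitely generated cancellative subsemigroup of $\E$ either contains a free subsemigroup of rank two or has polynomial growth.
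\end{thm}

Two examples illustrate these statements. The functions $z+\sin 2\pi z$ and $z+1+\sin 2\pi z$ commute, and generate a semigroup of quadratic growth with $G(S)\cong\Z^2$. The functions $f(z)=e^z$ and $g(z)=e^z+2\pi i$ satisfy $ff=fg$ and $gf=gg$. They generate a semigroup with $G(S)\cong\Z$ which embeds in no group. Its right ideals $fS$ and $gS$ are disjoint, so it is right amenable but not left amenable.

The proof of Theorem~\ref{thm1} treats the elements of $G(S)$ as multi-valued maps. We first show that the elements of the second derived subgroup cannot change the rate at which points escape to infinity. Next, any finitely many of them have, after a conjugation, branches that are close to rotations on a very wide annulus. The central step, Lemma~\ref{lem:jump}, shows that taking a commutator of such branches improves the distance to the identity by a whole exponential. After a bounded number of commutators, this outweighs the growth of the functions in $S$. We can then move the branches to a fixed disc about a repelling periodic point, where they are forced to commute.

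Several ingredients have precedents. Bergweiler and Hinkkanen \cite{BH} used functional equations to compare rates of escape. Ma, Wang and Yao \cite{MWY} rescale both sides of an equation $h\varphi=h\psi$ at a maximum modulus point, and our Lemma~\ref{lem:strip} does something similar, using Macintyre's approach to Wiman--Valiron theory as developed in \cite{BRS}. The study of iterated commutators of maps near the identity goes back to Zassenhaus and, for local diffeomorphisms, to Ghys \cite{Ghys}. The blow-up at a repelling point in Lemma~\ref{lem:fixed} is modelled on Levin's work on symmetries of Julia sets \cite{Levin}.

\begin{remarks}
\mbox{}
\begin{itemize}[leftmargin=*]
\item We do not settle the problem for all transcendental entire functions. For example, functions of lower order zero are not covered. The growth hypothesis is used in an essential way in Lemma~\ref{lem:compare} and in Subsection~\ref{sect:solvable}.
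\item When $S$ is not cancellative, Theorem~\ref{thm2} gives polynomial growth for the image of $S$ in $G(S)$. We do not prove that $S$ itself has polynomial growth, as is known for rational functions \cite{BHPT}.
\end{itemize}
\end{remarks}

\section{Preliminary results}\label{sect:prelim}

We write $D(z,r)$ for an open disc and $\T(r)$ for the circle $\{|z|=r\}$. The first lemma is a form of Bohr's covering theorem. The proof by normal families is the one used for the covering results in \cite{BDF, Nicks}.

\begin{lem}\label{lem:Bohr}
Let $E$ be a compact subset of a domain $U$. There exists $A>1$ such that, if $F$ is holomorphic on $U$, $\rho>0$ and
\[ \min_E|F|\le\rho, \qquad \max_E|F|\ge A\rho, \]
then $F(U)$ contains $\T(\rho)$ or $\T(2\rho)$. The constant $A$ is unchanged when $E$ and $U$ are rescaled.
\end{lem}

\begin{proof}
Otherwise there is a sequence of functions $F_n/\rho_n$, each omitting a value of modulus $1$ and a value of modulus $2$. This sequence is normal by Montel's theorem. That is impossible, as its minimum modulus on $E$ is at most $1$ while its maximum modulus on $E$ tends to infinity.
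\end{proof}

For the rest of this section, $S$ is generated by finitely many functions in~$\E$.

\begin{lem}\label{lem:growth}
We have $S\subset\E$, and $\hgt(xy)=\hgt(x)+\hgt(y)$ for $x,y\in S$. There are constants $0<\alpha<\beta$ and $R_0\ge e$ such that, for all $w\in S$ and $r\ge R_0$,
\begin{equation}\label{uniform}
\exp_{\hgt(w)}(r^\alpha)\le M(r,w)\le\exp_{\hgt(w)}(r^\beta).
\end{equation}
\end{lem}

\begin{proof}
Choose $\alpha$ and $\beta$ so that each generator satisfies the defining inequalities of $\E$ with exponents $2\alpha$ and $\beta/2$. Let $g$ be a generator of height $p$, let $A$ be the constant of Lemma~\ref{lem:Bohr} for concentric discs with radii in the ratio $1:2$, and put $\rho=M(r/2,g)/A$. If $R_0$ is large and $r\ge R_0$, then
\[ \rho\ge\max\{r,|g(0)|\}, \qquad \rho^\alpha\ge\exp_p(r^\alpha), \qquad M(r,g)^\beta\le\exp_p(r^\beta). \]
By Lemma~\ref{lem:Bohr}, $M(\rho,v)\le M(r,vg)\le M(M(r,g),v)$ for every entire function $v$. Induction on the length of $w$ now gives \eqref{uniform}, with $\hgt(w)$ equal to the sum of the heights of the letters of $w$.
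\end{proof}

In particular, $S$ has only finitely many elements of each height. We put
\[ B_w(t)=\log M(e^t,w), \]
which is convex and increasing in $t$. Let $t_0=\log R_0$ and $\varepsilon(t)=e^{\beta t_0-\alpha t}$. Define $t_1>t_0$ by $\varepsilon(t_1)=\frac14$, and let $R_1=e^{t_1}$.

We record four consequences of \eqref{uniform}. First, if $p,q\in S$ have equal height and $t'\ge t_0$, then
\begin{equation}\label{sameheight}
B_q(t)\le B_p(t') \quad\mbox{implies}\quad t\le(\beta/\alpha)t'.
\end{equation}
Second, since $e^y/y$ is increasing for $y\ge1$,
\begin{equation}\label{base}
B_w(t_0)\le\varepsilon(t)B_w(t) \quad\mbox{for } w\in S,\ t\ge t_1.
\end{equation}
Third, convexity and \eqref{base} give
\begin{equation}\label{convex}
\frac{B_w(t')}{B_w(t)}\ge 1+(1-\varepsilon(t))\left(\frac{t'}{t}-1\right) \quad\mbox{for } w\in S,\ t'>t\ge t_1.
\end{equation}
Finally, $\log|w(0)|\le\frac14B_w(t)$ for $t\ge t_1$. So Lemma~\ref{lem:Bohr} shows that, given $t'>t\ge t_1$, there is $A_0=A_0(t,t')$ such that
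\begin{equation}\label{compose}
B_{pw}(t)\le B_p(B_w(t)) \quad\mbox{and}\quad B_{pw}(t')\ge B_p(B_w(t)-A_0)
\end{equation}
for all $p\in S$ and all $w\in S$ of sufficiently large height.

We need two more results from function theory. The first is a version of the Ahlfors islands theorem. The second is a lemma of Landau, combined with Jensen's formula.

\begin{lem}[see \cite{Bergweiler}]\label{lem:Ahlfors}
Let $\Delta_1,\Delta_2,\Delta_3$ be discs with disjoint closures. A family of holomorphic functions on a domain $U$ is normal if none of its members maps a subdomain of $U$ conformally onto one of these discs.
\end{lem}

\begin{lem}[{\cite[\S3.9]{Titchmarsh}}]\label{lem:Landau}
Let $X$ be holomorphic on $\overline{D(\zeta_0,r)}$ and satisfy $|X|<e^H|X(\zeta_0)|$ there, where $H>1$. Then $X$ has $O(H)$ zeros $\zeta_j$ in $\overline{D(\zeta_0,r/2)}$, and
\[ \frac{X'(\zeta)}{X(\zeta)}=\sum_j\frac{1}{\zeta-\zeta_j}+O(H/r) \quad\mbox{for } |\zeta-\zeta_0|\le r/4. \]
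The implied constants are absolute.
\end{lem}

Now suppose that $S$ is right reversible, so that any finitely many elements have a common left multiple. Write $x\sim y$ if $ux=uy$ for some $u\in S$. Right reversibility shows that $\sim$ is a congruence. Since $S$ is right cancellative by the identity theorem, the quotient $S/{\sim}$ is cancellative, and it is again right reversible. By Ore's theorem \cite[\S1.10]{CP}, it embeds in a group $G=G(S)$ in which every element has the form $\bar x^{-1}\bar y$. Here $\bar x$ is the class of $x\in S$. Any finitely many elements of $G$ can be written with the same denominator $\bar x$.

The height extends to a homomorphism $G\to\Z$. We denote its kernel by $G_0$, and we put
\[ N=[G_0,G_0]. \]
This is a normal subgroup of $G$ that contains the second derived subgroup.

Let $F_1$ and $F_2$ be complex-valued maps on the same set, and let $\gamma\in G$. We write $F_1\xrightarrow{\gamma}F_2$ if $xF_2=yF_1$ for some $x,y\in S$ with $\bar x^{-1}\bar y=\gamma$. This notation applies in particular to points of $\C$, regarded as constant maps.

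\begin{lem}\label{lem:rules}
\mbox{}
\begin{enumerate}
\item[(i)] If $F_1\xrightarrow{\gamma}F_2\xrightarrow{\gamma'}F_3$, then $F_1\xrightarrow{\gamma'\gamma}F_3$ and $F_2\xrightarrow{\gamma^{-1}}F_1$.
\item[(ii)] If $u\in S$, then $F\xrightarrow{\bar u}uF$. Hence $F_1\xrightarrow{\gamma}F_2$ implies $uF_1\xrightarrow{\bar u\gamma\bar u^{-1}}uF_2$.
\item[(iii)] If $F$ is holomorphic and non-constant and $F\xrightarrow{\gamma}F$, then $\gamma=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $xF_2=yF_1$ and $x'F_3=y'F_2$. Choose $p,q\in S$ with $px=qy'$. Then $qx'F_3=pyF_1$, which gives the first part of (i). The second part is immediate. For (ii), take $x=u$ and $y=uu$. Part (iii) follows from the identity theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Until Subsection~\ref{sect:amenable}, we assume that $S$ is finitely generated and right reversible. We fix $f\in S$ of least height $d$, and we aim to prove that $N$ has derived length at most $d+6$.

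\subsection{Linked points}

We say that a statement holds for \emph{late} $v$ if it holds for all $v$ in some left ideal $Sv_0$. By right reversibility these ideals form a filter base, and limits in $v$ will be taken along it. Note that $\hgt(v)\to\infty$. Also, if a statement holds for late $w$ and $x\in S$, then it holds for $w=vx$ for late $v$.

The following lemma says that elements of $N$ do not change rates of growth.

\begin{lem}\label{lem:compare}
If $\bar x^{-1}\bar y\in N$ and $t'>t\ge t_1$, then $B_{vy}(t)<B_{vx}(t')$ for late~$v$.
\end{lem}

\begin{proof}
We begin with a cruder estimate. Let $\tau'>\tau\ge t_1$, and let $w,w'\in S$ have equal and sufficiently large height. Choose $p,q\in S$ with $pw=qw'$. Then $\hgt(p)=\hgt(q)$, and \eqref{compose} gives
\[ B_q(B_{w'}(\tau)-A_0)\le B_{qw'}(\tau')=B_{pw}(\tau')\le B_p(B_w(\tau')). \]
By \eqref{sameheight}, with $K=2\beta/\alpha$,
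\begin{equation}\label{crude}
B_{w'}(\tau)\le KB_w(\tau').
\end{equation}
Now fix $t<\tau_1<\tau_2<t'$. There are two cases.

\emph{Case 1.} Suppose that $B_w(\tau_2)/B_w(\tau_1)$ is unbounded as $w$ ranges over $S$. Choose $w$ of large height such that $B_w(\tau_2)-A_0(\tau_2,t')\ge4KB_w(\tau_1)$. By \eqref{compose} and \eqref{convex},
\[ B_{pw}(t')\ge B_p(4KB_w(\tau_1))\ge 2KB_{pw}(\tau_1) \quad\mbox{for all } p\in S. \]
Hence, for late $v$, we have $B_{vx}(t')\ge2KB_{vx}(\tau_1)>B_{vy}(t)$ by \eqref{crude}.

\emph{Case 2.} Suppose that the ratio is bounded, and let $\tau=(\tau_1+\tau_2)/2$. By convexity, there is $K_1$ such that
\[ B_w(\tau+\eta)\le(1+K_1\eta)B_w(\tau) \quad\mbox{for } w\in S,\ 0<\eta\le\tau_2-\tau. \]
For the moment, let $x,y\in S$ be any elements of equal height, and put $\lambda_v=B_{vy}(\tau)/B_{vx}(\tau)$. By \eqref{crude}, both $\lambda_v$ and $1/\lambda_v$ are bounded for late $v$. We claim that $\lambda_v$ converges.

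Suppose that $\limsup\lambda_v>\lambda>1$, and let $\eta>0$ be small. Choose $v$ of large height such that
\[ B_{vy}(\tau)-A_0(\tau,\tau+\eta)\ge\lambda B_{vx}(\tau) \quad\mbox{and}\quad \varepsilon(B_{vx}(\tau))\le\eta. \]
By \eqref{compose} and \eqref{convex}, for all $p\in S$,
\[ (1+K_1\eta)B_{pvy}(\tau)\ge B_{pvy}(\tau+\eta)\ge B_p(\lambda B_{vx}(\tau))\ge(1-\eta)\lambda B_{pvx}(\tau). \]
Thus $\liminf\lambda_v\ge\lambda$. So the limit exists if $\limsup\lambda_v>1$. By symmetry it exists if $\liminf\lambda_v<1$, and in the remaining case it equals $1$. This proves the claim.

Denote the limit by $\lambda(x,y)$. We have $\lambda(px,py)=\lambda(x,y)$ for all $p\in S$. Any two pairs $(x,y)$ that represent the same element $\bar x^{-1}\bar y$ become equal after suitable left multiplications, so $\lambda(x,y)$ depends only on this element. Any two elements of $G_0$ can be written as $\bar x^{-1}\bar y$ and $\bar y^{-1}\bar u$, and $\lambda(x,y)\lambda(y,u)=\lambda(x,u)$. Therefore $\lambda$ is a homomorphism from $G_0$ to the positive reals, and so it equals $1$ on $N$.

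For the $x$ and $y$ of the lemma, this gives $B_{vy}(t)\le(1+o(1))B_{vx}(\tau)$. The result follows, since \eqref{convex} bounds $B_{vx}(t')/B_{vx}(\tau)$ below by a constant greater than $1$.
\end{proof}

\begin{defn}
Two points $z,z'\in\C$ are \emph{linked} if $z\xrightarrow{\gamma}z'$ for some $\gamma\in N$.
\end{defn}

By Lemma~\ref{lem:rules}, this is an equivalence relation, and each $u\in S$ maps linked points to linked points. The points linked to some point of an open set $E$ form an open set, namely the union of the sets $x^{-1}(y(E))$ with $\bar x^{-1}\bar y\in N$.

\begin{lem}\label{lem:circle}
If $\rho>r\ge R_1$, then some point of $\T(\rho)$ is linked to no point of $\overline{D(0,r)}$.
\end{lem}

\begin{proof}
Suppose not, and take $r<r'<\rho$. By compactness, $\T(\rho)$ is covered by finitely many sets $x_i^{-1}(y_i(D(0,r')))$ with $\bar x_i^{-1}\bar y_i\in N$. Multiplying each pair on the left, we may assume that all the $x_i$ equal one element $x$. Then $M(\rho,vx)\le\max_iM(r',vy_i)$ for every $v\in S$, contrary to Lemma~\ref{lem:compare}.
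\end{proof}

We will need a local version of this lemma. Call a point $z$ \emph{active} if every bounded domain $E$ containing $z$ contains a disc $D$ such that, along some sequence of integers $n$,
\begin{equation}\label{active}
\sup_E|f^n|\to\infty \quad\mbox{and}\quad \sup_D|f^n|=o\Big(\sup_E|f^n|\Big).
\end{equation}

\begin{lem}\label{lem:active}
Every circle $\T(r)$ with $r>R_1$ contains an active point. Every repelling periodic point of $f$ is active.
\end{lem}

\begin{proof}
Choose $z_n\in\T(r)$ with $|f^n(z_n)|=M(r,f^n)$, and let $z$ be a limit point of $(z_n)$. A domain $E$ containing $z$ contains a disc $D\subset D(0,r')$, for some $r'\in(R_1,r)$. Then \eqref{active} follows from \eqref{uniform} and \eqref{convex}.

Now let $z\in E$ be a repelling point of period $m$. Choose discs $D$ and $D_1$ about $z$ with $D\subset D_1$, $\overline{D_1}\subset E$ and $f^m(D)\subset D_1$. The sequence $(f^n(z))$ is bounded, while $\mu_n=\sup_{D_1}|f^n|$ is not. When $\mu_n$ is large, Lemma~\ref{lem:Bohr} gives
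\[ \sup_E|f^{n+m}|\ge M(\mu_n/A,f^m), \quad\mbox{whereas}\quad \sup_D|f^{n+m}|\le\mu_n. \]
As $f^m$ is transcendental, \eqref{active} follows.
\end{proof}

\begin{lem}\label{lem:boundary}
If a bounded domain $E$ contains an active point, then some point of $\partial E$ is linked to no point of $E$.
\end{lem}

\begin{proof}
Otherwise there is a domain $U\supset\overline E$, each point of which is linked to a point of $E$. Choose a bounded domain $U'$ with $\overline E\subset U'$ and $\overline{U'}\subset U$. Put $M_n=\sup_E|f^n|$, where $n$ runs through the sequence in \eqref{active}. The functions $f^n/M_n$ tend to $0$ on $D$ but not uniformly on $\overline E$. By Vitali's theorem, they are not uniformly bounded on $U'$. So Lemma~\ref{lem:Bohr} gives a large $n$ for which $f^n(U)$ contains a circle $\T(\rho)$ with $\rho\ge2M_n$. Every point of this circle is linked to a point of $f^n(E)$, which contradicts Lemma~\ref{lem:circle}.
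\end{proof}

\subsection{Branches close to the identity}

By a \emph{chart} we mean a non-constant holomorphic map $\varphi$ from a plane domain to $\C$. It need not be injective.

\begin{defn}
A holomorphic map $k$, from a subdomain of the domain of $\varphi$ into that domain, is a \emph{branch} of $\gamma\in N$ in the chart $\varphi$ if $\varphi\xrightarrow{\gamma}\varphi k$. The \emph{displacement} of $k$ on a set is the supremum of $|k-\id|$ there.
\end{defn}

By Lemma~\ref{lem:rules}, compositions and inverses of branches, where defined, are branches of the corresponding products and inverses. If the identity map of some disc is a branch of $\gamma$, then $\gamma=1$. We write $[a,b]=(ba)^{-1}ab$, both for branches and for group elements.

Since $\partial\varphi(E)\subset\varphi(\partial E)$, Lemma~\ref{lem:boundary} has the following consequence.
\begin{itemize}
\item[$(*)$] Let $E$ be a bounded domain whose closure lies in the domain of $\varphi$. If $\varphi(E)$ contains an active point, then there is a point of $\partial E$ that no branch maps into $E$.
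\end{itemize}

The next lemma shows that one branch close to a small translation forces all other branches near the identity to move points in almost the same direction, and so almost to commute.

\begin{lem}\label{lem:parallel}
There are absolute constants $0<\delta_0<1$ and $C_0>0$ with the following property. Suppose that $\varphi(\zeta_0)$ is active and that $a,b,c$ are branches on $D=D(\zeta_0,\ell)$. Put $X=c-\id$ and $\tau=|X(\zeta_0)|$, and assume that
\[ 0<\tau\le\delta_0\ell \quad\mbox{and}\quad |X/X(\zeta_0)-1|\le\delta_0 \ \mbox{ on } D. \]
If $a$ and $b$ have displacement at most $\delta\ell$ on $D$, where $\delta\le\delta_0$, then
\[ |ab-ba|\le C_0\delta\tau \]
on some disc of radius $\ell/100$ contained in $D(\zeta_0,\ell/2)$.
\end{lem}

\begin{proof}
All constants in this proof are absolute, and $\delta_0$ is taken small. After an affine change of chart, we may assume that $\zeta_0=0$, $\ell=1$ and $X(0)=i\tau$. Let $\Phi(0)=0$ and $\Phi'=i\tau/X$. Then $|\Phi'-1|\le2\delta_0$, so $\Phi$ is injective, and we work in the coordinate $w=\Phi(\zeta)$. On $D(0,0.7)$, Taylor's formula gives
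\[ c(w)=w+i\tau+O(\tau^2). \]
On the same disc, the maps $a^{\pm1}$ and $b^{\pm1}$ have displacement at most $2\delta$ and derivative of modulus at most $2$. Let $Q$ be the square $|\re w|,|\im w|\le0.4$. Summing the errors over at most $1/\tau$ steps, we find a constant $C_1$ such that, for any $w,w'\in Q$,
\begin{equation}\label{slide}
|c^n(w)-(\re w+i\im w')|\le C_1\tau \quad\mbox{for some } n\in\Z.
\end{equation}

Write $Y_a=a-\id$, $Y_b=b-\id$ and $D_\pm=D(\pm\frac14,\frac1{10})$. We claim that
\begin{equation}\label{vertical}
|\re Y_a|\le10C_1\tau \quad\mbox{and}\quad |\re Y_b|\le10C_1\tau
\end{equation}
throughout at least one of the discs $D_\pm$. Suppose not. Then there are maps $k_\pm\in\{a^{\pm1},b^{\pm1}\}$, and points $w_\pm$ within $2\delta$ of $D_\pm$, such that
\[ \re k_+(w_+)<\re w_+-10C_1\tau \quad\mbox{and}\quad \re k_-(w_-)>\re w_-+10C_1\tau. \]
Consider the rectangle
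\[ E=\{w:\re w_-<\re w<\re w_+,\ |\im w|<\tfrac14\}, \]
which contains $0$, and let $w\in\partial E$. If $\re w\ge\re w_+-2C_1\tau$, then \eqref{slide} gives $n$ with $|c^n(w)-w_+|\le3C_1\tau$. Thus $k_+c^n(w)$ is within $6C_1\tau$ of $k_+(w_+)$, and so lies in $E$. The case $\re w\le\re w_-+2C_1\tau$ is similar. In the remaining case, \eqref{slide} with $w'=0$ gives $c^n(w)\in E$. So every point of $\partial E$ is mapped into $E$ by a branch, contrary to $(*)$. This proves the claim.

By \eqref{vertical}, the derivatives of $Y_a$ and $Y_b$ are $O(\tau)$ on the concentric disc of radius $\frac1{20}$. Hence, on the concentric disc of radius $\frac1{40}$,
\[ ab(w)-ba(w)=\big(Y_a(b(w))-Y_a(w)\big)-\big(Y_b(a(w))-Y_b(w)\big)=O(\delta\tau). \]
Returning to the coordinate $\zeta$ completes the proof.
\end{proof}

We now take $c$ to be the commutator of $a$ and $b$. This yields the key estimate.

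\begin{lem}\label{lem:jump}
There is an absolute constant $\delta_1>0$ with the following property. Let $\varphi(\zeta)=se^\zeta$ and $R\ge10$, and suppose that $|\varphi|>R_1$ on $D(\zeta_1,20R)$. If $a$ and $b$ are branches with displacement at most $\delta\le\delta_1$ on $D(\zeta_1,20R)$, then $[a,b]$ has displacement at most $\exp(-\delta^{-1/3})$ on $D(\zeta_1,R)$.
\end{lem}

\begin{proof}
We may assume that $\zeta_1=0$. The branch $c=[a,b]$ is defined on $D(0,19R)$, and $X=c-\id$ satisfies $|X|\le4\delta<1$ there. Put $H=\delta^{-1/3}$ and suppose that $|X(\zeta_2)|>e^{-H}$ for some $\zeta_2\in D(0,R)$.

Apply Lemma~\ref{lem:Landau} on $D(\zeta_2,16R)$. There is an absolute constant $c_1>0$, and there is $\sigma\in[-1,1]$, such that $\sigma$ has distance at least $2c_1/H$ from the real parts of all the zeros $\zeta_j$. By Lemma~\ref{lem:active}, we can find $\zeta_0$ with $\re\zeta_0=\sigma$ and $|\im\zeta_0|\le\pi$ such that $\varphi(\zeta_0)$ is active. Then $X'/X=O(H^2)$ on $D(\zeta_0,c_1/H)$. Hence, for a small absolute constant $c_2>0$ and $\ell=c_2H^{-2}$,
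\[ |X/X(\zeta_0)-1|\le\delta_0 \quad\mbox{on } D(\zeta_0,\ell). \]
Since $\delta/\ell=\delta^{1/3}/c_2$ is small, Lemma~\ref{lem:parallel} applies. It gives a point $\zeta\in D(\zeta_0,\ell/2)$ with
\[ |ab(\zeta)-ba(\zeta)|=O(\delta^{1/3}|X(\zeta_0)|). \]
On the other hand, $(ba)'=1+O(\delta)$ near $\zeta$, and so
\[ |ab(\zeta)-ba(\zeta)|=|ba(c(\zeta))-ba(\zeta)|\ge\tfrac12|X(\zeta)|\ge\tfrac12(1-\delta_0)|X(\zeta_0)|. \]
This is a contradiction if $\delta_1$ is small enough.
\end{proof}

On a fixed disc about a repelling periodic point, small branches commute exactly. Recall that the repelling periodic points of $f$ form a dense subset of its Julia set, which is non-empty and perfect \cite{Baker}.

\begin{lem}\label{lem:fixed}
Let $\Delta$ be a disc centred at a repelling periodic point $z_0$ of $f$. There exists $\delta_2>0$ such that any two branches in the chart $\id$, with displacement at most $\delta_2$ on $\Delta$, commute near $z_0$.
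\end{lem}

\begin{proof}
Let $z_0$ have period $m$ and multiplier $\mu$. Let $\Psi$ be an entire function with $\Psi(0)=z_0$, $\Psi'(0)\ne0$ and $\Psi(\mu\zeta)=f^m(\Psi(\zeta))$. We scale $\Psi$ so that it maps $D(0,3)$ injectively into $\Delta$. It suffices to show that, in the chart $\Psi$, any two branches with sufficiently small displacement on $D(0,2)$ commute near $0$.

This is clear if the identity is the only such branch. We may therefore assume that there are branches $c=\id+X$ whose displacement $\eta$ on $D(0,2)$ is positive and arbitrarily small. By Lemma~\ref{lem:rules}(ii), for each $j\ge0$ the map
\[ \mu^jc(\mu^{-j}\zeta)=\zeta+X_j(\zeta) \]
is also a branch. Note that $|X_j'|\le\eta$ on $D(0,1)$. Fix $\zeta_1$ with $0<|\zeta_1|<\frac12$ such that $\Psi(\zeta_1)$ is a repelling periodic point, and put $\ell=\delta_0|\zeta_1|/2$. Both $\Psi(0)$ and $\Psi(\zeta_1)$ are active. There are three cases.
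\begin{enumerate}
\item If $X(0)\ne0$, choose $j$ such that $\eta^{1/2}\le|X_j(0)|\le|\mu|\eta^{1/2}$. Then $|X_j/X_j(0)-1|\le\eta^{1/2}$ on $D(0,\ell)$.
\item If $X(0)=0$ and $X'(0)\ne0$, then $X_j(\zeta)\to X'(0)\zeta$ uniformly on $D(0,1)$. So, for large $j$, we have $0<|X_j(\zeta_1)|\le\eta$ and $|X_j/X_j(\zeta_1)-1|\le\delta_0$ on $D(\zeta_1,\ell)$.
\item If $X(0)=X'(0)=0$, then $c$ has a parabolic fixed point at $0$. By the Leau--Fatou flower theorem \cite[\S10]{Milnor}, every point close to $0$ tends to $0$ under iteration of $c$ or of $c^{-1}$. This contradicts $(*)$ for a small disc $E$ about $0$, so this case does not occur.
\end{enumerate}
Now let $a$ and $b$ be branches with displacement at most $\delta_0\ell$ on $D(0,2)$. In each of the first two cases, for small $\eta$, Lemma~\ref{lem:parallel} gives a disc of radius $\ell/100$ in $D(0,1)$ on which $|ab-ba|\le C_0|\mu|\eta^{1/2}$. Let $\eta\to0$ along a sequence for which the centres of these discs converge. Then $ab=ba$ on a disc, and hence on $D(0,1)$.
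\end{proof}

\subsection{Branches on wide annuli}

In this subsection and the next, $s$ denotes a large number and we write
\[ \varphi(\zeta)=se^\zeta \quad\mbox{and}\quad L=(\log s)^{1/5}. \]
Translations in the chart $\varphi$ correspond to linear maps of the plane that fix the origin. We first find branches that are close to translations.

\begin{lem}\label{lem:strip}
There is an absolute constant $K_0$ with the following property. Let $w_0,\ldots,w_m\in S$ satisfy $\bar w_0^{-1}\bar w_i\in N$ for all $i$. Then there are arbitrarily large $s$ for which each $\bar w_i\bar w_0^{-1}$ has a branch $k_i$ in the chart $\varphi$ such that
\begin{equation}\label{neartrans}
|k_i-\id|\le K_0 \quad\mbox{and}\quad |k_i'-1|\le K_0/L \quad\mbox{on } D(0,L).
\end{equation}
\end{lem}

\begin{proof}
The function $B=\max_iB_{w_i}$ is convex, and its right derivative $B'$ tends to infinity. Let $\sigma_j=\inf\{t\ge t_1:B'(t)\ge j^2\}$. As $\sigma_j\to\infty$ and $\sum j^{-4/3}<\infty$, there are infinitely many $j$ with $\sigma_{j+1}-\sigma_j>2j^{-4/3}$. For a large such $j$, let $t=(\sigma_j+\sigma_{j+1})/2$ and $\nu=B'(t)$. Since $j^2\le B'<(j+1)^2$ on $(\sigma_j,\sigma_{j+1})$, we have
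\begin{equation}\label{linear}
B(t+\sigma)\le B(t)+\nu\sigma+\log2 \quad\mbox{for } |\sigma|\le\nu^{-2/3}.
\end{equation}
Put $s=e^{B(t)}$. Convexity and \eqref{base} give $\nu\ge B(t)/(2t)$, while $B(t)\ge e^{\alpha t}$ by \eqref{uniform}. Thus $\nu\ge(\log s)^{9/10}$ for large $j$; that is, $\nu^{1/3}\ge L^{3/2}$.

Choose $w\in\{w_0,\ldots,w_m\}$ and $z_*\in\T(e^t)$ with $|w(z_*)|=s$. Define
\[ Z(\zeta)=z_*e^{\zeta/\nu} \quad\mbox{and}\quad g_i(\zeta)=\frac{w_i(Z(\zeta))}{se^\zeta}. \]
By \eqref{linear}, $|g_i|\le2$ on $D(0,L^{3/2})$. Hence, on $D(0,3L)$,
\[ g_i'=O(L^{-3/2}) \quad\mbox{and}\quad g_i=g_i(0)+o(1). \]
Applied to the index of $w$, this shows that $w(Z(D(0,4)))$ contains $\T(s)$. By Lemma~\ref{lem:rules}, the points $w(z)$ and $w_i(z)$ are linked for every $z$. So Lemma~\ref{lem:circle} gives $\sup_{D(0,4)}|w_iZ|\ge s$, and therefore $|g_i(0)|\ge e^{-5}$ for every $i$.

It follows that $g_i$ has a logarithm on $D(0,3L)$ that is bounded by an absolute constant and has derivative $O(1/L)$. The maps $\chi_i=\id+\log g_i$ are injective there and satisfy $\varphi\chi_i=w_iZ$. By Lemma~\ref{lem:rules}, $k_i=\chi_i\chi_0^{-1}$ is a branch of $\bar w_i\bar w_0^{-1}$, and it satisfies \eqref{neartrans}.
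\end{proof}

The commutator of two maps satisfying \eqref{neartrans} has displacement $O(1/L)$. If an iterate of $f$ is large throughout the annulus, then much more is true. We write $\exp_{-1}=\log$ and $\exp_{-2}=\log\log$, and put
\[ \Lambda_n=\exp_{nd-2}(s^\alpha) \quad\mbox{for } n\ge0. \]

\begin{lem}\label{lem:zerofree}
There are absolute constants $C_2,\theta>0$ such that the following holds for all large $s$ and all $n\ge0$. Suppose that
\begin{equation}\label{large}
|f^n(\varphi(\zeta))|>1 \quad\mbox{for } |\re\zeta|\le L/2.
\end{equation}
If $a$ and $b$ are branches satisfying \eqref{neartrans}, then $[a,b]$ has displacement at most $C_2\Lambda_n^{-\theta}$ on $D(0,3L/4)$.
\end{lem}

\begin{proof}
By \eqref{neartrans}, the displacement of $[a,b]$ on $D(0,9L/10)$ is $O(1/L)$. Since $L\ge\Lambda_0$, this deals with $n=0$.

Let $n\ge1$. The estimates below are uniform in $n$ as $s\to\infty$. Let $\Phi$ be a logarithm of $f^n\varphi$ on the strip in \eqref{large}. Then $U=\re\Phi$ is positive and has period $2\pi i$, so
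\[ U(\zeta)=m_0+\kappa\re\zeta+\re\sum_{j\ne0}c_je^{j\zeta}, \]
where $\kappa$ is the number of zeros of $f^n$ in $D(0,s)$. Positivity gives $\kappa L/2\le m_0$. The Fourier coefficients of a positive function are bounded by its mean. Using this on the two lines $\re\zeta=\pm L/2$, we obtain $c_j=O(m_0e^{-|j|L/2})$. Hence, for $|\re\zeta|\le L/4$,
\[ U(\zeta)=m_0+\kappa\re\zeta+O(m_0e^{-L/4}) \quad\mbox{and}\quad \Phi'(\zeta)=\kappa+O(m_0e^{-L/4}). \]
In particular, $m_0\ge\frac12B_{f^n}(\log s)$ and $U\ge m_0/3$ there.

The mean of $\log|f^n|$ over $\T(e^t)$ is convex in $t$. At $t=\log s$ it has value $m_0$ and slope $\kappa$, and at $t=t_0$ it is at most $m_0/2$, by \eqref{base}. Therefore, using \eqref{uniform},
\[ \kappa\ge\frac{m_0}{2\log s}\ge\frac{\exp_{nd-1}(s^\alpha)}{4\log s}\ge\Lambda_n. \]
Since $e^{-L/4}\log s\to0$, it follows that $\Phi'=(1+o(1))\kappa$ for $|\re\zeta|\le L/4$.

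Now let $k\in\{a,b\}$ and $|\zeta|\le L/5$, and put $D=D(\zeta,4/\kappa)$. The set $\Phi(D)$ contains the vertical segment of length $2\pi$ centred at $\Phi(\zeta)$, so $f^n\varphi(D)$ contains the circle $\T(e^{U(\zeta)})$. Every point of this circle is linked to a point of $f^n\varphi(k(D))$, and $U\le U(k(\zeta))+5$ on $k(D)$. Lemma~\ref{lem:circle} now gives $U(\zeta)\le U(k(\zeta))+5$. Exchanging the roles of $D$ and $k(D)$, we conclude that
\[ |\re(\Phi k-\Phi)|\le5 \quad\mbox{on } D(0,L/5). \]
Thus $Y_k=\Phi k-\Phi$ has derivative $O(1/L)$ on $D(0,L/6)$. On $D(0,L/7)$ we obtain
\[ \Phi ab-\Phi ba=(Y_ab-Y_a)-(Y_ba-Y_b)=O(1/L), \]
so $[a,b]$ has displacement $O(1/\kappa)$ there. The result follows from Hadamard's three circles theorem, with radii $L/7$, $3L/4$ and $9L/10$.
\end{proof}

\subsection{Proof that $G$ is solvable}\label{sect:solvable}

By a \emph{word of depth $0$} we mean a variable. A \emph{word of depth $j+1$} is the commutator of two words of depth $j$ in disjoint sets of variables. A group has derived length at most $j$ if and only if the word of depth $j$ is identically equal to $1$ on it.

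Let $m=2^{d+6}$ and $\gamma_1,\ldots,\gamma_m\in N$. Write $\gamma_i=\bar w_0^{-1}\bar w_i$. It suffices to prove that the word of depth $d+6$ is trivial on the conjugate elements $\bar w_i\bar w_0^{-1}$. Take a large $s$ and branches $k_1,\ldots,k_m$ as in Lemma~\ref{lem:strip}.

If \eqref{large} holds for all $n$, then $[k_1,k_2]=\id$ by Lemma~\ref{lem:zerofree}, because $\Lambda_n\to\infty$ as $n\to\infty$. In this case we are done.

Otherwise, since \eqref{large} holds for $n=0$, there is $n\ge0$ such that it holds for $n$ and fails for $n+1$. Put $F=f^{n+1}\varphi$, and choose $\zeta_1$ with
\[ |\re\zeta_1|\le L/2, \qquad |\im\zeta_1|\le\pi, \qquad |F(\zeta_1)|\le1. \]
Although $n$ may depend on $s$, we have $\Lambda_n\ge\Lambda_0\to\infty$, and all the estimates that follow are uniform in $n$.

Define $u_0=\Lambda_n^\theta/C_2$ and $u_{j+1}=\exp(u_j^{1/3})$. For large $s$, the disc $D(\zeta_1,11\cdot20^{d+4})$ lies in $D(0,3L/4)$. By Lemma~\ref{lem:zerofree}, the words of depth $1$ in the $k_i$ have displacement at most $1/u_0$ on this disc. We apply Lemma~\ref{lem:jump} a total of $d+4$ times. The word of depth $d+6$ is the commutator of two words $c_1$ and $c_2$ of depth $d+5$, and we find that these have displacement at most $1/u_{d+4}$ on $D(\zeta_1,11)$. For large $s$ we have $u_1\ge\Lambda_n^6$, and induction gives $u_{j+1}\ge(\exp_j\Lambda_n)^6$. Thus
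\begin{equation}\label{tiny}
|c_i-\id|\le M^{-6} \ \mbox{ on } D(\zeta_1,11), \quad\mbox{where } M=\exp_{d+3}\Lambda_n.
\end{equation}
On $D(\zeta_1,13)$ we have $|\varphi|\le s^2$, so \eqref{uniform} gives
\[ |F|\le\exp_{(n+1)d}(s^{2\beta})\le\exp_{(n+1)d+1}(s^\alpha)=M. \]
Hence
\begin{equation}\label{deriv}
|F'|\le M \quad\mbox{on } D(\zeta_1,12).
\end{equation}

Fix, independently of $s$, three discs with disjoint closures that are centred at repelling periodic points of $f$. We have $|F(\zeta_1)|\le1$, whereas
\[ \max_{|\zeta-\zeta_1|\le\pi}|F(\zeta)|\ge M(se^{-L/2},f^{n+1})\to\infty \quad\mbox{as } s\to\infty. \]
So no sequence of the functions $F(\zeta_1+\cdot\,)$, with $s\to\infty$, is normal on $D(0,10)$. By Lemma~\ref{lem:Ahlfors}, if $s$ is large, then for one of the three discs, say $\Delta$, there is a conformal map $\psi\colon\Delta\to D(\zeta_1,10)$ with $F\psi=\id$.

Put $a_i=Fc_i\psi$ for $i=1,2$. Suppose that $c_i$ is a branch of $\eta_i\in N$. Then Lemma~\ref{lem:rules}(ii) shows that $a_i$ is a branch of $\bar f^{\,n+1}\eta_i\bar f^{-(n+1)}$ in the chart $\id$. By \eqref{tiny} and \eqref{deriv}, its displacement on $\Delta$ is at most $M^{-5}$. For large $s$, Lemma~\ref{lem:fixed} shows that $[a_1,a_2]=\id$ near the centre of $\Delta$. Hence $[\eta_1,\eta_2]=1$, as required.

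We have shown that $N$ has derived length at most $d+6$. Since $N$ contains the second derived subgroup of $G$, the derived length of $G$ is at most $d+8$.

\subsection{Proof that (a) and (b) are equivalent}\label{sect:amenable}

A right invariant mean gives mass $1$ to each left ideal $Sx$. Any two such ideals must then meet, so (a) implies (b).

Now assume (b). The group $G$ is solvable and therefore amenable. Given a finite set $X\subset S$ and $\eta>0$, there is a non-empty finite set $P\subset G$ such that $|P\bar x\,\triangle\,P|\le\eta|P|$ for all $x\in X$. After multiplying $P$ on the left by a common denominator, we may assume that $P$ lies in the image of $S$. Let $P'\subset S$ consist of one representative for each element of $P$.

There are only finitely many relations $wx\sim w'$ with $w,w'\in P'$ and $x\in X$. By right reversibility, there is a single $v\in S$ such that $vwx=vw'$ for all of them. The set $Q=vP'$ then has $|P|$ elements and satisfies
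\begin{equation}\label{Folner}
|Qx\,\triangle\,Q|\le\eta|Q| \quad\mbox{for all } x\in X.
\end{equation}
Right multiplication in $S$ is injective. Hence any weak$^*$ limit point of the uniform measures on the sets $Q$, as $X$ exhausts $S$ and $\eta\to0$, is a right invariant mean. This proves (a) and completes the proof of Theorem~\ref{thm1}.

\section{Proof of Theorem~\ref{thm2}}

We use a theorem of Groves \cite{Groves}, in the form given by Breuillard \cite{Breuillard}.

\begin{lem}\label{lem:Groves}
Let $G$ be a finitely generated solvable group that is not virtually nilpotent. Then there are a subgroup $G_1$ of finite index, a field $\Bbbk$, and a homomorphism from $G_1$ to the group of invertible affine maps of $\Bbbk$ whose image is not virtually nilpotent.
\end{lem}

Let $S\subset\E$ contain no free subsemigroup of rank two. For distinct $x,y\in S$, two different words in $x$ and $y$ define the same function. Cancel their longest common right factor. Neither remaining word is empty, as no element of $S$ is the identity, so one ends in $x$ and the other ends in $y$. Multiplying on the left by $x$, we obtain a common left multiple of $x$ and $y$ in the semigroup that they generate. Thus every subsemigroup of $S$ is right reversible.

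The argument of Subsection~\ref{sect:amenable} now applies to the semigroup generated by any finite set $X\subset S$. It provides sets $Q$ satisfying \eqref{Folner}, and so $S$ is right amenable.

Suppose next that $S$ is finitely generated. Then $G=G(S)$ is finitely generated, and it is solvable by Theorem~\ref{thm1}. Assume that $G$ is not virtually nilpotent. Take $G_1$ as in Lemma~\ref{lem:Groves}, and let $H$ be its affine image. Since $H$ is finitely generated, we may take $\Bbbk$ to be a finitely generated field.

Let $S_1=\{x\in S:\bar x\in G_1\}$. If $\bar x^{-1}\bar y\in G_1$, choose $n\ge2$ with $x^n\in S_1$. Then $x^{n-1}y\in S_1$ and $\bar x^{-1}\bar y=(\bar x^n)^{-1}(\bar x^{n-1}\bar y)$. Hence the image $T$ of $S_1$ in $H$ is a semigroup that generates $H$ as a group.

If every element of $T$ had a root of unity as its multiplier, then the multipliers of $H$ would form a finite group, and $H$ would be virtually abelian. So some $g\in T$ has a multiplier $\mu$ of infinite order. By \cite[Lemma~4.1]{Tits}, we can embed $\Bbbk$ in a local field in such a way that $|\mu|\ne1$. As $H$ is not abelian, some $h\in T$ does not fix the fixed point of $g$.

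For large $n$, the maps $g$ and $hg^n$ are both contractions or both expansions, and their fixed points are different. In the first case, high powers of these two maps send a ball containing both fixed points to disjoint subsets of that ball, and so these powers generate a free semigroup. In the second case, the same argument applied to the inverses gives the same conclusion. Preimages of the two free generators in $S_1$ then generate a free subsemigroup of $S$. This contradiction shows that $G$ is virtually nilpotent.

Finally, if $S$ is also cancellative, then it embeds in $G$. Finitely generated virtually nilpotent groups have polynomial growth \cite{Wolf}, and hence so does $S$. This completes the proof of Theorem~\ref{thm2}.

\end{document}
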